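# Optimal coordination mechanisms for small jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selfish jobs choose among unrelated machines, and a machine can influence them only through its schedule. I determine the least inefficiency that a local scheduling policy can guarantee when jobs are small. For weighted completion time the optimal ratio is $4/3$, against $\pi/2$ for the best previous policy. For the weighted $d$-th power of completion time it is $(d+1)^{d+1}/(d+2)^d$. One policy is optimal for every $d\ge1$: discount each weight by an independent uniform factor, and then apply Smith's rule. The lower bound covers every scale-free policy on parallel machines, and every policy when jobs choose sets of machines. In an application, I show that outside options raise the optimal ratio to $1+d/2$.

## 1 Introduction

A machine that serves urgent jobs first is efficient for the jobs it receives, but it attracts the wrong ones. Consider computing tasks that choose among heterogeneous servers. A task that can jump a queue ignores the delay it imposes on others. An operator who cannot charge prices can still change the order of service, at the cost of sometimes serving the less urgent task first. Which order best resolves this tradeoff, and how much inefficiency is unavoidable?

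This paper answers both questions for *small jobs*: the cost that jobs would incur on empty machines is negligible relative to the cost of congestion.

In the model, each job has a weight and machine-specific processing times. Every machine follows the same policy, which sees only the jobs on that machine. Each job minimizes its expected weighted completion time, or more generally the expected weighted $d$-th power of that time. A policy is judged by the worst ratio of equilibrium cost to the centralized optimum.

The problem is due to Cole, Correa, Gkatzelis, Mirrokni, and Olver (2011), for $d=1$. Their randomized policy Rand has ratio at most $32/15$ in general. For small jobs its ratio is $\pi/2$, and this is tight for Rand. To my knowledge, it has remained open whether another policy does better for small jobs, and what the best ratio is.

The best ratio is
$$\alpha_d=\frac{(d+1)^{d+1}}{(d+2)^d},\qquad\text{so that}\quad \alpha_1=\frac43,\quad \alpha_2=\frac{27}{16}.$$
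It is attained by a simple policy that does not depend on $d$ (Proposition 2). Preemption, idle time, and the use of job names do not improve on it (Proposition 3). If jobs also have outside options, the same policy remains optimal and the ratio is $1+d/2$ (Proposition 4).

The linear case has a parallel in Dall'Ara (2026), who studies a coordination game with Brownian covariances in the payoffs. That paper records the follower in each pair of players in a *followership* matrix, whose entries are unrestricted when two players are tied. It characterizes the maximizer of a kinked potential by a followership whose mirror entries sum to one. I borrow these notions to describe the linear case. A random order of service is such a followership, and the obstruction to a good order is a potential of the same form (Proposition 1). In the hardest instance all jobs are tied, so no order can help. That instance gives the lower bound.

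Two questions remain open. First, I do not determine the optimal ratio for jobs of arbitrary size. For that case I prove a lower bound of $(1+\sqrt{33})/4>1.686$ (Corollary 1), but I do not improve on $32/15$. Second, the lower bounds for parallel machines assume that the policy does not depend on the unit of time.

**Related literature.** Christodoulou, Koutsoupias, and Nanavati (2009) introduce coordination mechanisms. The closest work is Cole et al. (2011). Besides the bounds above, they prove a lower bound of $5/3$ for Rand, and they introduce the representation of the optimal cost as a squared norm that I use below. Kashaev (2025) extends their upper bounds to jobs that choose sets of machines. Caragiannis, Gkatzelis, and Vinci (2017) interpret their policies as Shapley values. Bhattacharya et al. (2014) study assignment costs and $\ell_k$ norms, and Farzad, Olver, and Vetta (2008) study routing with deterministic priorities.

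Optimal local protocols are known when the instruments are cost shares or taxes (Gkatzelis, Kollias, and Roughgarden, 2016; Paccagnan et al., 2021). Here the instrument is a schedule, so the incentives it creates also change the social cost.

Several tools are borrowed. The upper bounds are smoothness arguments (Roughgarden, 2015). Goemans et al. (2002) order jobs using independent uniform draws in centralized scheduling. The lower bounds use the property of Poisson populations that an insider and an entrant face the same crowd (Myerson, 1998). They remove names by Ramsey's theorem, as in Naor and Stockmeyer (1995), and use layered instances in the spirit of Caragiannis et al. (2011).

## 2 Model

There are finitely many jobs and machines. Job $j$ has a name in $\mathbb N$, a weight $w_j>0$, and a finite set of *routes*. A route is a nonempty set of machines, and $j$ has a processing time $p_{ij}>0$ on each machine $i$ in its routes. A game is *parallel* if every route is a single machine. A profile $a$ selects one route per job, and $T_i(a)$ is the set of jobs that use machine $i$. We drop the index $i$ when considering one machine.

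A *policy* maps each finite set $T$ of jobs to a lottery over one-machine schedules. It may use the names, the weights, and the processing times on that machine, and it may preempt jobs or stay idle. Cole et al. call such policies strongly local. All machines use the same policy.

Fix a real number $d\ge1$. Let $t_j$ be the completion time of $j$, and let $c_j(T)=E(t_j^d)$, which we assume is finite. Job $j$ minimizes $w_j\sum_{i\in a_j}c_j(T_i(a))$. A policy is *scale-free* if multiplying all processing times in $T$ by $x>0$ multiplies each $c_j(T)$ by $x^d$.

The cost of $T$ under the policy, its optimal cost, and its stand-alone cost are
$$C(T)=\sum_{j\in T}w_jc_j(T),\qquad C^*(T)=\min_{\text{schedules}}\sum_{j\in T}w_jt_j^d,\qquad \eta(T)=\sum_{j\in T}w_jp_j^d .$$
We write $C(a)$, $C^*(a)$, and $\eta(a)$ for the sums over machines. Let $\mathrm{OPT}=\min_aC^*(a)$ and $\bar\eta=\max_a\eta(a)$.

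A policy has *guarantee* $(\alpha,\beta)$ on a class of games if every pure Nash equilibrium $a$ of every game in the class satisfies
$$C(a)\le\alpha\,\mathrm{OPT}+\beta\,\bar\eta .$$
The *price of anarchy* is the infimum of $\alpha$ over guarantees with $\beta=0$. The *small-job ratio* is the infimum of $\alpha$ over all guarantees. If the price of anarchy is finite, the small-job ratio is the limit, as $\varepsilon\to0$, of the worst ratio among games with $\bar\eta\le\varepsilon\,\mathrm{OPT}$.

The *density* of job $j$ is $s_j=w_j/p_j$. Smith's rule serves jobs in decreasing order of density (Smith, 1956). The policy *Uniform* draws independent variables $\xi_j$, uniform on $(0,1)$, and serves jobs without interruption in decreasing order of
$$z_j=\xi_js_j .$$
Uniform is scale-free and ignores names.

**Analysis.** For sets $S$ and $O$ of jobs, let
$$P(S,O)=\sum_{j\in O}w_jc_j(S\cup\{j\})$$
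be the total cost that the jobs in $O$ would pay if each separately joined $S$. A *coarse correlated equilibrium* is a lottery over profiles under which no job gains by committing to a fixed route. This class includes the mixed Nash equilibria. For any such equilibrium and any profile $a^*$,
$$E\,C(a)\le E\sum_iP\big(T_i(a),T_i(a^*)\big). \tag{1}$$

The following inequality limits what any policy can do. For $d=1$ it is standard (Queyranne, 1993).

**Lemma 1.** *For every schedule of $T$ and all numbers $\sigma_j\ge0$,*
$$\sum_{j\in T}p_j\sigma_jt_j^d\ \ge\ \frac1{d+1}\int_0^\infty\Big(\sum_{j:\,\sigma_j>z}p_j\Big)^{d+1}dz .$$

## 3 Linear costs

This section takes $d=1$ and explains the constant $4/3$.

A *followership* on $T$ is a matrix with entries $f_{jk}\in[0,1]$ such that $f_{jk}+f_{kj}=1$ for all $j,k$. A random order defines one: for $j\ne k$, $f_{jk}$ is the probability that $j$ follows $k$. The expected completion time of $j$ is then $y_j+p_j/2$, where $y_j=\sum_kp_kf_{jk}$.

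Consider two jobs whose densities have ratio $r<1$. The denser job is the follower with probability $0$ under Smith's rule, $r/(1+r)$ under Rand, and $r/2$ under Uniform. Under Smith's rule, an entrant that is slightly denser than everyone else does not wait at all. The other two policies remove this jump, and Uniform does so with fewer inversions.

Let $X$ be a standard Brownian motion, and define
$$Q(p,\sigma)=\operatorname{Var}\Big(\sum_jp_jX(\sigma_j)\Big)=\sum_{j,k}p_jp_k\min\{\sigma_j,\sigma_k\}.$$
Every followership satisfies
$$\sum_jp_j\sigma_jy_j=\frac12\sum_{j,k}p_jp_k(f_{jk}\sigma_j+f_{kj}\sigma_k)\ \ge\ \frac12Q(p,\sigma). \tag{2}$$
Equality holds exactly when $\sigma_j<\sigma_k$ implies $f_{jk}=1$. In particular, all followerships do equally well when the $\sigma_j$ are tied. Taking $\sigma=s$ gives $C^*(T)=\frac12Q(p,s)+\frac12\eta(T)$.

Suppose that small entrants with density $s_j$ bring total processing time $b_j$. In view of (1), the designer wants
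$$\sum_jb_js_jy_j\ \le\ \frac\lambda2Q(b,s)+\mu\sum_jp_js_jy_j\qquad\text{for all } b\ge0. \tag{3}$$
Apart from stand-alone costs, this inequality corresponds to the ratio $\lambda/(1-\mu)$. For $\sigma\ge0$, set $b_j(\sigma)=(\mu+\sigma_j/s_j)p_j$ and
$$V(\sigma)=\frac12Q(p,\sigma)-\frac\lambda2Q(b(\sigma),s).$$
Like the potential in Dall'Ara (2026), $V$ is a weighted sum of pairwise minima plus a concave quadratic.

**Proposition 1.** *For $\lambda,\mu>0$, the following are equivalent:*

1. *$\lambda\mu\ge1/3$;*
2. *every finite set of jobs has a followership that satisfies (3);*
3. *$V(\sigma)\le0$ for every finite set of jobs and every $\sigma\ge0$.*

*Under these conditions, the followership of Uniform satisfies (3).*

The obstruction is a tie. Suppose that total processing time is one and is spread over $\rho=1/s$ with density $6\rho/(1+\rho)^4$. At the constant vector $\sigma\equiv\mu$, the potential equals $\mu(1-3\lambda\mu)/2$. Minimizing $\lambda/(1-\mu)$ subject to $\lambda\mu\ge1/3$ and $\mu<1$ gives $\mu=1/2$, $\lambda=2/3$, and the ratio $4/3$.

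## 4 The optimal ratio

We return to general $d$ and to jobs of finite size.

Under Uniform, let $Y_S(z)=\sum_{j\in S:\,z_j>z}p_j$ be the random amount of work that precedes an entrant with draw $z$. The same variable that determines what entrants pay also bounds the cost of the jobs already present.

**Lemma 2.** *Under Uniform, every finite set $S$ of jobs satisfies*
$$C(S)\ \ge\ \frac{d+2}{d+1}\int_0^\infty E\big(Y_S(z)^{d+1}\big)\,dz .$$

The proof splits each weight into the discounted part $p_jz_j$ and the remainder. The two parts contribute $1/(d+1)$ and $1$ to the constant.

**Proposition 2.** *Under Uniform, every coarse correlated equilibrium of every game satisfies, for every profile $a^*$,*
$$\big(E\,C(a)\big)^{1/d}\le\big(\alpha_d\,C^*(a^*)\big)^{1/d}+(d+1)\,\eta(a^*)^{1/d}.$$
*Hence the small-job ratio of Uniform is at most $\alpha_d$. If $d=1$, then*
$$E\,C(a)\le\tfrac43\big(C^*(a^*)+\eta(a^*)\big).$$

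For $d=1$, the ratio is already below $\pi/2$ when stand-alone costs are at most one sixth of the cost of some optimal profile. For jobs of arbitrary size, the proof gives a price of anarchy of at most $(4+\sqrt7)/3\approx2.215$.

The next result shows that $\alpha_d$ cannot be improved.

**Proposition 3.** *Every policy has small-job ratio at least $\alpha_d$ on the class of all games. Every scale-free policy has small-job ratio at least $\alpha_d$ on parallel games. Both bounds hold with unit weights and at most two routes per job.*

Proposition 3 uses pure equilibria and the largest stand-alone cost $\bar\eta$. Proposition 2 allows all coarse correlated equilibria and uses the stand-alone cost at an optimum. The optimal ratio is therefore the same under any of these conventions.

The tied population also restricts policies for jobs of arbitrary size.

**Corollary 1.** *Let $d=1$, and suppose that the policy never delays a job that is alone on its machine. Its price of anarchy is at least $(1+\sqrt{33})/4$. If the policy is scale-free, this holds on parallel games.*

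Thus no such policy attains $5/3$.

**Remark 1.** Rand induces exact potential games, so it has pure equilibria (Cole et al., 2011). I do not claim this for Uniform. Indeed, for $d=1$, a policy that neither preempts nor idles and always induces an exact potential game has the same expected completion times as Rand.

To see this, give each job in $T$ a choice between a common machine and a machine of its own. An exact potential yields a set function $\Phi$ with $\Phi(\emptyset)=0$ and $\Phi(S)-\Phi(S\setminus\{j\})=w_jc_j(S)$ for $j\in S\subseteq T$. Therefore
$$\sum_{j\in S}\frac{\Phi(S)-\Phi(S\setminus\{j\})}{s_j}=\sum_{j\in S}p_jc_j(S)=\frac12\Big(\sum_{j\in S}p_j\Big)^2+\frac12\sum_{j\in S}p_j^2 .$$
This recursion determines $\Phi$, as in Hart and Mas-Colell (1989).

## 5 Outside options

Jobs often have alternatives whose cost does not depend on congestion. A task may run on its owner's computer, and a packet may incur a fixed travel time along a link. Such costs need not be small.

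Call a machine *private* if only one job can use it, and *shared* otherwise. Private machines represent both outside options and fixed travel times. The *ratio with outside options* is defined like the small-job ratio, except that $\bar\eta$ counts only shared machines.

**Proposition 4.** *The ratio with outside options of Uniform is at most $1+d/2$, also for coarse correlated equilibria. Every policy has ratio with outside options at least $1+d/2$ on the class of all games. The same lower bound holds on parallel games for every scale-free policy.*

For linear costs the ratio rises from $4/3$ to $3/2$. The reason is visible in (3). Without outside options the best choice is $\lambda=2/3$, because queues are costly in the optimum as well. A job that moves to a private machine pays exactly its optimal cost there, which forces $\lambda\ge1$. The best remaining choice is $\mu=1/3$. The policy does not change, so the operator does not need to know the outside options.

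## A Proofs

Throughout the appendices, $\kappa=((d+2)/d)^d$. The maximum of $\theta^d(1-\theta)$ on $[0,1]$ is attained at $\theta=d/(d+1)$, and it equals $1/(\kappa\alpha_d)$.

**Proof of Lemma 1.** Fix $z$, and list the jobs with $\sigma_j>z$ in order of completion. Let $W_k$ be the total processing time of the first $k$ of them. The $k$-th job completes no earlier than $W_k$, and
$$(W_k-W_{k-1})W_k^d\ge\frac{W_k^{d+1}-W_{k-1}^{d+1}}{d+1}.$$
Sum over $k$ and integrate over $z$. ∎

The next lemma constructs the tied population.

**Lemma A.1.** *For every $\delta>0$ there are positive rationals $\rho_1<\dots<\rho_L$ and $v_1,\dots,v_L$ with $\sum_lv_l=1$ and*
$$D:=\sum_lv_l\Big(1+\frac1{\rho_l}\Big)\Big(\sum_{l'\le l}v_{l'}(1+\rho_{l'})\Big)^d\le(1+\delta)\frac{\kappa}{d+1}.$$

*Proof.* Let $v$ be the probability measure on $(0,1)$ with density
$$\frac{2(d+2)}{d^2}\,u^{2/d-1}(1-u).$$
Its mean is $1/(d+1)$. Set $\rho=u/(1-u)$, so that $1+\rho=1/(1-u)$ and $1+1/\rho=1/u$. Then
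$$\int_0^u(1+\rho)\,dv=\frac{d+2}{d}\,u^{2/d},$$
and the continuous version of $D$ equals $\kappa\int u\,dv=\kappa/(d+1)$.

Restricting $v$ to $[\varepsilon,1-\varepsilon]$ lowers this value, and renormalizing multiplies it by a factor that tends to one as $\varepsilon\to0$. On this interval $v$ is atomless and the integrands are continuous. Hence the sums $D$ for finer and finer rational discretizations converge to the corresponding integral. ∎

**Proof of Proposition 1.** Suppose that $\lambda\mu\ge1/3$, and take the followership of Uniform. Define
$$g(z)=\sum_kp_k(1-z/s_k)_+ .$$
Then $s_jy_j=\int_0^{s_j}g(z)\,dz$, and $\sum_{j:\,s_j>z}p_j=g(z)-zg'(z)$ almost everywhere. Integration by parts gives
$$\sum_jp_js_jy_j=\int(g-zg')\,g=\frac32\int g^2 .$$
Let $U(z)=\sum_{j:\,s_j>z}b_j$, so that $\int U^2=Q(b,s)$. The left side of (3) is
$$\int Ug\le\frac\lambda2\int U^2+\frac1{2\lambda}\int g^2 .$$
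Since $1/(2\lambda)\le3\mu/2$, inequality (3) holds.

Next, (3) at $b=b(\sigma)$ states that $\sum_jp_j\sigma_jy_j\le\frac\lambda2Q(b(\sigma),s)$. Together with (2), this gives $V(\sigma)\le0$.

Finally, apply Lemma A.1 with $d=1$, and take $p_l=v_l$, $s_l=1/\rho_l$, and $\sigma\equiv\mu$. Then $Q(p,\sigma)=\mu$, and
$$Q(b(\sigma),s)\le2\mu^2D\le3(1+\delta)\mu^2 .$$
So $V(\sigma)\le0$ implies $3(1+\delta)\lambda\mu\ge1$. Let $\delta\to0$. ∎

**Proof of Lemma 2.** The draw $z_j$ is uniform on $(0,s_j)$ and independent of the other draws, and $w_j=p_js_j$. Therefore
$$w_jc_j(S)=p_j\int_0^{s_j}E\Big(\big(p_j+Y_{S\setminus\{j\}}(z)\big)^d\Big)dz. \tag{4}$$
Inside the integral, write $1=(1-z/s_j)+z/s_j$.

The first term is the probability that $z_j>z$. On that event, $p_j+Y_{S\setminus\{j\}}(z)=Y_S(z)$. Summed over $j$, this term contributes
$$\int_0^\infty E\Big(\sum_{j:\,z_j>z}p_j\,Y_S(z)^d\Big)dz=\int_0^\infty E\big(Y_S(z)^{d+1}\big)dz .$$
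The second term contributes $E\sum_jp_jz_jt_j^d$. Apply Lemma 1 to each realization, with $\sigma_j=z_j$. This contribution is at least $\frac1{d+1}\int E(Y_S(z)^{d+1})\,dz$. ∎

**Proof of Proposition 2.** For a set $O$ of jobs, let $U_O(z)=\sum_{j\in O:\,s_j>z}p_j$. Lemma 1 with $\sigma=s$ gives
$$\int U_O^{d+1}\le(d+1)\,C^*(O). \tag{5}$$
Equation (4) and the inequality $Y_{S\setminus\{j\}}\le Y_S$ give
$$P(S,O)\le\sum_{j\in O}p_j\int_0^{s_j}E\Big(\big(p_j+Y_S(z)\big)^d\Big)dz. \tag{6}$$

Write $\Gamma=E\,C(a)$, $U_i=U_{T_i(a^*)}$, and $Y_i=Y_{T_i(a)}$. Substitute (6) in (1). Apply Minkowski's inequality jointly over profiles, machines, jobs, draws, and $z$. Since $p_j^{d+1}s_j=w_jp_j^d$, we obtain
$$\Gamma^{1/d}\le\eta(a^*)^{1/d}+\Big(E\sum_i\int U_iY_i^d\Big)^{1/d}.$$
By Hölder's inequality, (5), and Lemma 2,
$$E\sum_i\int U_iY_i^d\le\big((d+1)C^*(a^*)\big)^{\frac1{d+1}}\Big(\frac{d+1}{d+2}\,\Gamma\Big)^{\frac d{d+1}}=\big(\alpha_dC^*(a^*)\big)^{\frac1{d+1}}\,\Gamma^{\frac d{d+1}}.$$
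The weighted inequality of arithmetic and geometric means now gives
$$\Gamma^{1/d}\le\eta(a^*)^{1/d}+\frac1{d+1}\big(\alpha_dC^*(a^*)\big)^{1/d}+\frac d{d+1}\,\Gamma^{1/d},$$
which is the first claim. For every $\varepsilon>0$ there is $\beta_\varepsilon$ such that
$$(x+y)^d\le(1+\varepsilon)x^d+\beta_\varepsilon y^d\qquad\text{for all }x,y\ge0. \tag{7}$$
The bound on the small-job ratio follows.

Let $d=1$. Then $\int U_O^2=2C^*(O)-\eta(O)$. For every $\lambda>0$, (6) and Lemma 2 give
$$P(S,O)\le\eta(O)+\frac\lambda2\int U_O^2+\frac1{2\lambda}\int E(Y_S^2)\le\lambda C^*(O)+\Big(1-\frac\lambda2\Big)\eta(O)+\frac{C(S)}{3\lambda}.$$
Taking $\lambda=2/3$ in (1) proves the last claim. Taking $\lambda=(1+\sqrt7)/3$ and using $\eta\le C^*$ gives the price of anarchy stated after the proposition. ∎

**Proof of the upper bound in Proposition 4.** On a private machine, $P(S,O)=C^*(O)$. On a shared machine, use (6), (7), and Young's inequality
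$$UY^d\le\frac{U^{d+1}+d\,Y^{d+1}}{d+1}.$$
Together with (5) and Lemma 2, these give
$$P(S,O)\le(1+\varepsilon)\Big(C^*(O)+\frac d{d+2}\,C(S)\Big)+\beta_\varepsilon\,\eta(O).$$
Substitute in (1) and rearrange. As $\varepsilon\to0$, the coefficient of $C^*(a^*)$ tends to $(d+2)/2$. ∎

## B Supplemental appendix

The lower bounds follow from Proposition B.1. Throughout, all weights equal one. We fix a policy with guarantee $(\alpha,\beta)$. Either the guarantee holds on all games, or the policy is scale-free and the guarantee holds on parallel games.

### B.1 Removing names

Fix a list $(p_1,\dots,p_k)$ of positive rationals. Giving these jobs increasing names produces a vector $(c_1,\dots,c_k)$ of costs. The guarantee, applied to a game with one machine, bounds this vector uniformly over names.

Ramsey's theorem states that every finite coloring of the $k$-element subsets of an infinite set is constant on the $k$-element subsets of some infinite subset. Thus, for each $\varepsilon>0$, every infinite set of names has an infinite subset on which the cost vector varies by less than $\varepsilon$.

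There are countably many lists. Taking nested subsets and a diagonal sequence, we obtain an increasing sequence of names with the following property. Each list has a *limit cost vector*, which is approached uniformly by increasing names from later and later tails of the sequence.

For a finite multiset $T$ of positive rationals, let $\bar c_j(T)$ be the limit cost of $j$, averaged over all orderings of $T$. Jobs of equal size have equal $\bar c_j$. Moreover, $\bar c_j\ge p_j^d$, and Lemma 1 with $\sigma\equiv1$ gives
$$\sum_{j\in T}p_j\bar c_j(T)\ge\frac1{d+1}\Big(\sum_{j\in T}p_j\Big)^{d+1}. \tag{8}$$
Define $\bar C$ and $\bar P$ like $C$ and $P$, with $\bar c$ in place of $c$.

### B.2 From one machine to a game

A *scenario* is a pair $(S,O)$ of finite multisets of positive rationals. The members of $S$ are *residents*, and the members of $O$ are additional jobs called *visitors*. A *test* is a finite list of scenarios, with repetitions allowed. By scaling, a test may equivalently assign rational weights to scenarios.

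**Lemma B.1.** *If a test satisfies $\sum\bar P(S,O)>\sum\bar C(S)$, then*
$$\sum\bar C(S)\le\alpha\sum C^*(O)+\beta\sum\big(\eta(S)+\eta(O)\big).$$
*If the guarantee counts only shared machines in $\bar\eta$, then scenarios with a single member can be omitted from the last sum.*

*Proof.* We may assume that $\sum\bar C(S)>0$. Call the members of the scenarios *slots*, and let $n$ be the largest number of slots in a scenario. Replace each scenario by $n!$ copies. In each copy, give the slots distinct positions $\pi_x\in\{1,\dots,n\}$, so that all assignments of positions occur equally often.

Let $R$ and $W$ be the resulting sets of resident and visitor slots. For $x\in R$, let $\gamma_x$ be its limit cost among the residents, ordered by position. For $x\in W$, let $\gamma_x$ be its limit cost when it alone joins the residents, again ordered by position. Then $\sum_R\gamma_x$ and $\sum_W\gamma_x$ are the totals of $\bar C$ and $\bar P$ in the enlarged test.

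Choose a rational $q>1$ with $q^4\sum_R\gamma_x\le\sum_W\gamma_x$. Use only names from a tail on which the actual costs are within a factor $q$ of these finitely many limits. For $x\in R$, let $e_x$ be the least integer with $q^{e_x}\ge q\gamma_x$. For $x\in W$, let $e_x$ be the greatest integer with $q^{e_x}\le\gamma_x/q$.

Whenever names increase with positions, a resident's cost lies in $[\gamma_x/q,\,q^{e_x}]$, and a visitor's cost is at least $q^{e_x}$. Also,
$$\sum_Rq^{e_x}\le q^2\sum_R\gamma_x\le q^{-2}\sum_W\gamma_x\le\sum_Wq^{e_x}. \tag{9}$$
Let $K$ be a large integer. The constants in $O(\cdot)$ below do not depend on $K$.

*General games.* Create one machine for each scenario and each offset $\tau\in\{1,\dots,K\}$. On this machine, slot $x$ has label $\tau+\pi_x$. For each label $r$ carried by a resident slot, create a job with the $r$-th available name. Its first route consists of the machines on which a resident slot has label $r$, and its processing times are those of the slots.

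If $n+1\le r\le K+1$, then each slot of the test occurs exactly once with label $r$. The second route of such a job consists of the machines on which a visitor slot has label $r$. Each of the remaining $O(1)$ jobs has a private machine as its second route, with stand-alone cost $\sum_Rq^{e_x}$.

The slots on a machine have distinct labels. Hence the two routes of a job are disjoint, and names increase with positions. By (9), the profile of first routes is an equilibrium. Its cost is at least $(K/q)\sum_R\gamma_x$. The profile of second routes gives
$$\mathrm{OPT}\le K\sum C^*(O)+O(1),$$
and we also have
$$\bar\eta\le K\sum\big(\eta(S)+\eta(O)\big)+O(1).$$
Apply the guarantee, divide by $K$, and let $K\to\infty$. Then let $q\to1$.

*Parallel games.* Choose a positive integer $M$ such that $Mq^{-k}$ is an integer for $k=1,\dots,K$. For each scenario, each offset $\tau\in\{1,\dots,K\}$, and each level $k\in\{1,\dots,K\}$, create $Mq^{-k}$ machines. Multiply their processing times by $q^{k/d}$. Since the policy is scale-free, their costs are multiplied by $q^k$. On these machines, slot $x$ has label $(\tau+\pi_x,\,k+e_x)$.

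Each resident slot on each machine is now a separate job, and that machine is its first route. Assign names in increasing order of the first coordinate of the label, breaking ties arbitrarily.

Call a label $(r,h)$ *interior* if $r-\pi_x$ and $h-e_x$ belong to $\{1,\dots,K\}$ for every slot $x$ of the test. Slot $x$ then occurs $Mq^{e_x-h}$ times with this label. By (9), we can match each job with an interior label to a distinct visitor slot with the same label. That slot gives the job its second route and its processing time there. The two machines differ, because first coordinates are distinct within a machine. A job with a non-interior label $(r,h)$ receives a private machine with stand-alone cost $q^h$.

Names increase with positions on every machine. A job with label $(r,h)$ therefore pays at most $q^h$ on its first route, and it would pay at least $q^h$ on its second. So the profile of first routes is an equilibrium.

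For each pair $(\tau,k)$, the number of copies offsets the scale, so the slots contribute $M$ times the totals of the test. Only $O(K)$ pairs involve non-interior labels. Hence the equilibrium cost is at least $(MK^2/q)\sum_R\gamma_x$, while
$$\mathrm{OPT}\le MK^2\sum C^*(O)+M\cdot O(K),$$
$$\bar\eta\le MK^2\sum\big(\eta(S)+\eta(O)\big)+M\cdot O(K).$$
Apply the guarantee, divide by $MK^2$, and take the same limits.

In both constructions, a scenario with one member produces only private machines. This proves the last claim. ∎

### B.3 The tied population

**Proposition B.1.** *We have $\alpha\ge\alpha_d$.*

*Moreover, let $0<\mu\le d/(d+1)$ and $\lambda=1/(\kappa\mu^d)$. Suppose that a scenario $(S_0,O_0)$ contributes nothing to the $\beta$-term in Lemma B.1, and that some number $P_0$ satisfies*
$$\bar C(S_0)<P_0\le\bar P(S_0,O_0)\qquad\text{and}\qquad P_0=\lambda C^*(O_0)+\mu\bar C(S_0).$$
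*Then $\alpha\ge\lambda/(1-\mu)$.*

*Proof.* Fix $\delta\in(0,1)$ and the population from Lemma A.1. For a large integer $N$, set $m_l=Nv_l/\rho_l$. The constants in $O(\cdot)$ below do not depend on $N$.

*Residents.* Let $S$ contain $n_l$ jobs of size $\rho_l$. The $n_l$ are independent Poisson variables with parameters $m_l$, conditioned not to exceed a common bound. Their joint law $\omega$ has rational probabilities. Since $\sum_lm_l\rho_l=N$, we can choose the bound so large that
$$\Big(E\sum_ln_l\rho_l\Big)^{d+1}\ge(1-\delta)N^{d+1}.$$

Write $\bar c_l(n)$ for the cost of a job of size $\rho_l$ in population $n$, and define
$$G_l=E\big(n_l\bar c_l(n)\big),\qquad A=\sum_lG_l=E\,\bar C(S),\qquad B=\frac{(1-\delta)N^{d+1}}{d+1}.$$
By (8) and Jensen's inequality,
$$\sum_l\rho_lG_l\ge B. \tag{10}$$
In particular, $A\ge B/\rho_L$, so $N^d/A=O(1/N)$.

Let $\mathbf 1_l$ be the $l$-th unit vector. On the support of $\omega$, we have $n_l\,\omega(n)=m_l\,\omega(n-\mathbf 1_l)$ whenever $n_l\ge1$. Summing this identity, with and without the factor $\bar c_l(n)$, gives
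$$m_l\,E\big(\bar c_l(n+\mathbf 1_l)\big)\ge G_l\qquad\text{and}\qquad E(n_l)\le m_l. \tag{11}$$

*Visitors.* For $\theta\in(0,2]$, let $O$ contain $\lceil\theta m_l(1+\rho_l)\rceil$ jobs of size $\rho_l$. By (10) and (11),
$$E\,\bar P(S,O)\ge\theta\sum_l(1+\rho_l)G_l\ge\theta(A+B). \tag{12}$$
This is where the tie is used: the term $\sum_l\rho_lG_l$ has the same lower bound under every order of service.

Serve the visitors in increasing order of size, and set $\chi=(1+\delta)/(1-\delta)$. By Lemma A.1,
$$C^*(O)\le\theta^{d+1}N^{d+1}D+O(N^d)\le\chi\kappa\,\theta^{d+1}B+O(N^d). \tag{13}$$
Both $E\,\eta(S)$ and $\eta(O)$ are $O(N)$, and hence $O(N^d)$.

*First claim.* Let $\theta_0=A/(A+B)$, and take $\theta=(1+\delta)\theta_0$. By (12), Lemma B.1 applies to this lottery over scenarios. Use (13) and the identity $\theta_0B=(1-\theta_0)A$, and divide by $A$:
$$1\le\alpha\chi(1+\delta)^{d+1}\,\kappa\,\theta_0^d(1-\theta_0)+O(1/N). \tag{14}$$
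Since $\kappa\theta_0^d(1-\theta_0)\le1/\alpha_d$, letting $N\to\infty$ and then $\delta\to0$ gives $\alpha\ge\alpha_d$.

*Second claim.* We show that, for each $N$,
$$1\le\alpha\chi(1+\delta)^{d+1}\,\frac{1-\mu}{\lambda}+O(1/N). \tag{15}$$
If $\theta_0\le\mu$, this follows from (14), because $\theta^d(1-\theta)$ increases on $[0,d/(d+1)]$.

Suppose that $\theta_0>\mu$. Take $\theta=\mu$, and add the scenario $(S_0,O_0)$ with rational weight $\zeta$. Write $C_0=\bar C(S_0)$ and
$$\zeta_0=\frac{A-\mu(A+B)}{P_0-C_0}>0 .$$
By (12), Lemma B.1 applies whenever $\zeta>\zeta_0$. Let $\zeta\downarrow\zeta_0$, and set $\Gamma=A+\zeta_0C_0$. We obtain
$$\Gamma\le\alpha\chi\big(\kappa\mu^{d+1}B+\zeta_0C^*(O_0)\big)+O(N^d).$$
On the other hand, the definitions of $\zeta_0$, $P_0$, and $\lambda$ give
$$\Gamma=\mu(A+B)+\zeta_0P_0=\mu\Gamma+\lambda\big(\kappa\mu^{d+1}B+\zeta_0C^*(O_0)\big).$$
Combine the last two displays and divide by $\Gamma\ge A$ to obtain (15). The same limits as before complete the proof. ∎

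**Proof of Proposition 3.** This is the first claim of Proposition B.1. The games constructed in Lemma B.1 have unit weights and two routes per job, and the one-machine games of Section B.1 have one route per job. ∎

**Proof of Corollary 1.** Let $d=1$ and $\beta=0$. Let $S_0$ and $O_0$ each contain one job of size one. Then $\bar C(S_0)=C^*(O_0)=1$. The completion times of two unit jobs sum to at least three, so $\bar P(S_0,O_0)\ge3/2$. Take
$$P_0=\frac32,\qquad\lambda=\frac{9+\sqrt{33}}{12},\qquad\mu=\frac{9-\sqrt{33}}{12}.$$
Then $\lambda+\mu=3/2$ and $\lambda\mu=1/3=1/\kappa$. Proposition B.1 gives $\alpha\ge\lambda/(1-\mu)=(1+\sqrt{33})/4$. ∎

**Proof of the lower bound in Proposition 4.** Let $S_0$ be empty, and let $O_0$ contain one job of size one. This scenario has a single member, so it is omitted from the $\beta$-term. Take $P_0=1$ and $\mu=d/(d+2)$, so that $\lambda=1$. Proposition B.1 gives $\alpha\ge1+d/2$. ∎

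## References

Bhattacharya, Sayan, Sungjin Im, Janardhan Kulkarni, and Kamesh Munagala (2014), "Coordination mechanisms from (almost) all scheduling policies." In *Innovations in Theoretical Computer Science*.

Caragiannis, Ioannis, Michele Flammini, Christos Kaklamanis, Panagiotis Kanellopoulos, and Luca Moscardelli (2011), "Tight bounds for selfish and greedy load balancing." *Algorithmica*, 61, 606–637.

Caragiannis, Ioannis, Vasilis Gkatzelis, and Cosimo Vinci (2017), "Coordination mechanisms, cost-sharing, and approximation algorithms for scheduling." In *Web and Internet Economics*.

Christodoulou, George, Elias Koutsoupias, and Akash Nanavati (2009), "Coordination mechanisms." *Theoretical Computer Science*, 410, 3327–3336.

Cole, Richard, José R. Correa, Vasilis Gkatzelis, Vahab Mirrokni, and Neil Olver (2011), "Inner product spaces for MinSum coordination mechanisms." In *ACM Symposium on Theory of Computing*; arXiv:1010.1886. Journal version: "Decentralized utilitarian mechanisms for scheduling games," *Games and Economic Behavior*, 92 (2015), 306–326.

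Dall'Ara, Pietro (2026), "Coordination in complex environments." arXiv:2604.24757.

Farzad, Babak, Neil Olver, and Adrian Vetta (2008), "A priority-based model of routing." *Chicago Journal of Theoretical Computer Science*, Article 1.

Gkatzelis, Vasilis, Konstantinos Kollias, and Tim Roughgarden (2016), "Optimal cost-sharing in general resource selection games." *Operations Research*, 64, 1230–1238.

Goemans, Michel X., Maurice Queyranne, Andreas S. Schulz, Martin Skutella, and Yaoguang Wang (2002), "Single machine scheduling with release dates." *SIAM Journal on Discrete Mathematics*, 15, 165–192.

Hart, Sergiu and Andreu Mas-Colell (1989), "Potential, value, and consistency." *Econometrica*, 57, 589–614.

Kashaev, Danish (2025), "Selfish, local and online scheduling via vector fitting." arXiv:2505.10082.

Myerson, Roger B. (1998), "Population uncertainty and Poisson games." *International Journal of Game Theory*, 27, 375–392.

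Naor, Moni and Larry Stockmeyer (1995), "What can be computed locally?" *SIAM Journal on Computing*, 24, 1259–1277.

Paccagnan, Dario, Rahul Chandan, Bryce L. Ferguson, and Jason R. Marden (2021), "Optimal taxes in atomic congestion games." *ACM Transactions on Economics and Computation*, 9(3).

Queyranne, Maurice (1993), "Structure of a simple scheduling polyhedron." *Mathematical Programming*, 58, 263–285.

Roughgarden, Tim (2015), "Intrinsic robustness of the price of anarchy." *Journal of the ACM*, 62(5).

Smith, Wayne E. (1956), "Various optimizers for single-stage production." *Naval Research Logistics Quarterly*, 3, 59–66.
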